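\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Qb}{\mathbb Q}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\range}{range}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{DEF}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Learning Gaussian Multi-Index Models below $d^{k/2}$ Samples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
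The best known efficient algorithms for a Gaussian single-index or multi-index model with generative leap $k\geq3$ use $Cd^{k/2}$ samples, where $C$ depends on the link. We show that there is no threshold at this scale. For every fixed link and every $\epsilon>0$, the hidden subspace can be recovered in polynomial time from $\epsilon d^{k/2}$ samples. More generally, $O(d^{k/2}/\ell^{k/2-1})$ samples suffice in time $d^{O(\ell)}$, for all $\ell\leq d^{1/3}/\log d$. This has the form of the low-degree lower bound of \cite{DPLB24}, with no logarithmic loss in the sample size. Our algorithm counts necklace-shaped hypergraphs, as \cite{Li25} does for tensor PCA, but applies color coding to the samples. The analysis uses only the mean and the covariance of a single sample.
\end{abstract}

\tableofcontents

\section{Introduction}

In a multi-index model, a response depends on a high-dimensional input only through a few linear measurements. Phase retrieval, generalized linear models and narrow two-layer networks are all of this form. Finding the relevant measurements is a standard mathematical model of feature learning.

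We consider Gaussian inputs. We observe $n$ independent pairs $(x,y)$ with
\begin{equation}\label{eq-model}
x\sim\mathcal N(0,I_d),\qquad y\mid x\ \sim\ \mathsf P(\,\cdot\mid U^\top x).
\end{equation}
Here $U\in\R^{d\times r}$ is unknown and has orthonormal columns. The number of indices $r$ and the link $\mathsf P$ are fixed as $d\to\infty$. The goal is to recover the range of $U$. The case $r=1$ is the single-index model.

For a single index, nearly linear sample size suffices information-theoretically \cite{DPLB24}, but efficient algorithms appear to need much more. The cost of online gradient descent is governed by the information exponent of the link \cite{BGJ21}. Damian, Pillaud-Vivien, Lee and Bruna \cite{DPLB24} identified a parameter $k$ that governs general algorithms, the \emph{generative exponent}. They gave an efficient estimator using $O(d^{k/2}\vee d)$ samples, together with statistical-query and low-degree lower bounds. Damian, Lee and Bruna \cite{DLB25} extended this to every $r$, with $k$ the \emph{generative leap}. Up to logarithms, the same rate is achieved by neural network training for $r=1$ \cite{CWL+26}, and there are analogues for spherically symmetric inputs \cite{JKMS25,LM26}. For single-index models with $k=2$, spectral methods have a sharp threshold at a constant value of $n/d$ \cite{MM19}.

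For $k\geq3$ the lower bounds leave room. Polynomials of degree $\Delta$ are ruled out only when $n\lesssim d^{k/2}/\Delta^{k/2-1}$. To our knowledge, it was open whether any algorithm can use this room. In particular, it was open whether polynomial time requires $c\,d^{k/2}$ samples for some $c=c(\mathsf P)>0$. We answer both questions.

\begin{thm}[Informal]\label{thm-informal}
Fix a link with generative leap $k\geq3$. For every $1\leq\ell\leq d^{1/3}/\log d$, the range of $U$ can be recovered up to error $o(1)$, with probability at least $0.99$, from $O(d^{k/2}/\ell^{k/2-1})$ samples in time $d^{O(\ell)}$. In particular, for every $\epsilon>0$ there is a polynomial-time algorithm that uses $\epsilon d^{k/2}$ samples.
\end{thm}

Thus $d^{k/2}$ is the location of a smooth computational transition. Such a transition was established for tensor PCA by Li \cite{Li25} and by Kothari and Xu \cite{KX26}, and for noisy $k$-XOR by Mao \cite{Mao26} and by Schmidhuber and Hastings \cite{SH26}. In those problems the noise in different tensor entries is independent. In \eqref{eq-model}, every sample affects all entries of the relevant tensor at once.

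\subsection{Recovery in multi-index models}

The Hermite tensors $H_j(x)$ are the symmetric tensors defined by
\[
e^{\langle v,x\rangle-\|v\|^2/2}=\sum_{j\geq0}\frac{\langle H_j(x),v^{\otimes j}\rangle}{\sqrt{j!}}.
\]
Write $P_F$ for the orthogonal projection onto a subspace $F$. For standard Gaussian $x$, every tensor $B$ and every square-integrable random variable $g$,
\begin{equation}\label{eq-hermite}
\E\langle H_j(x),B\rangle^2\leq\|B\|^2,\qquad
\|\E[gH_j(x)]\|\leq\|g\|_{L^2},\qquad
\E[H_j(x)\mid P_Fx]=P_F^{\otimes j}H_j(x).
\end{equation}
Also $(U^\top)^{\otimes j}H_j(x)=H_j(z)$, where $z=U^\top x$.

\begin{DEF}\label{def-leap}
For a proper subspace $S\subsetneq\R^r$, let $k(S)$ be the least $j\geq1$ such that
\[
\E\big[P_{S^\perp}^{\otimes j}H_j(z)\mid y,P_Sz\big]
\]
is not almost surely zero. The \emph{generative leap} is $k=\max_Sk(S)$, which we assume to be finite.
\end{DEF}

This is the variational form of the definition in \cite{DLB25}. For $r=1$ it is the generative exponent. As an example, the parity $y=\operatorname{sign}(z_1\cdots z_r)$ has leap $r$.

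\begin{DEF}
A matrix $\widehat U\in\R^{d\times r}$ with orthonormal columns achieves \emph{recovery with error $\eta$} if $\|\widehat U\widehat U^\top-UU^\top\|_\op\leq\eta$.
\end{DEF}

We assume that the link is known. Running times count real arithmetic operations. Drawing a Gaussian and evaluating a fixed test function have unit cost, and symmetric matrices are diagonalized in polynomial time.

\subsection{Hypergraph counts on distinct samples}

Suppose for the moment that $r=1$ and $U=\theta$. For a suitable bounded function $\varphi$, the tensor $X=\varphi(y)H_k(x)$ has mean proportional to $\theta^{\otimes k}$. It is tempting to run a tensor PCA algorithm on the sample average of $X$. The difficulty is that one sample contributes about $d^{k/2}/n$ to this average in its own direction $(x/\|x\|)^{\otimes k}$. When $n=\epsilon d^{k/2}$, the average therefore has many spurious spikes that are larger than the true one.

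Our starting point is the main idea of \cite{Li25}. One counts $2$-regular hypergraphs made of logarithmically many blocks arranged in a necklace. The number of such hypergraphs grows exponentially, at a rate that tends to infinity with the block size, and this growth compensates for a weak signal. Since the width stays bounded, color coding \cite{AYZ95,HS17} evaluates the count in polynomial time.

We use a weighted family of necklaces of width $\ell$. We allow vertices to repeat, but require that \emph{different hyperedges be evaluated on different samples}. The count is then a U-statistic \cite{Hoe48}, and no sample is ever multiplied by itself. This removes the spurious spikes. The proof has two parts.
\begin{itemize}
\item We show that color coding on samples estimates any Gaussian-smoothed polynomial of the mean, with no more variance than Gaussian noise would cause (Proposition~\ref{prop-transfer}). The only assumption is a bound on the covariance of one sample. The cost is $2^{O(K)}$ evaluations, where $K$ is the degree.
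\item We analyze the necklace polynomial under Gaussian noise (Proposition~\ref{prop-gaussian}). The Poincar\'e inequality takes the place of an enumeration of overlapping hypergraphs. This allows a signal tensor of any bounded rank, as multi-index models require.
\end{itemize}

Several ingredients have precedents. Our blocks are Kikuchi matrices \cite{WAM19}, in a tensor-product form close to that of \cite{Has20}. The log-free norm bound in Lemma~\ref{lem-moments} has the order obtained in \cite{KX26} for subset-indexed matrices. We give a direct proof because we need a different operator and high moments. Self-avoiding counts were used for heavy-tailed independent noise in \cite{DHS20}, and cycle counts on distinct samples appear in \cite{KV17}. Multilinear sums were extracted from black-box polynomial evaluations in \cite{Pra19}. Recovering directions successively, while treating earlier ones as part of the label, follows \cite{DLB25}.

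\subsection{Connections to the low-degree polynomial framework}

Let $r=1$. Let $\Pb$ be the law of $n$ samples from \eqref{eq-model} with $\theta$ uniform on the sphere. Let $\Qb$ be the law with the same marginals under which the labels are independent of the inputs. Define
\[
\mathsf{Adv}_{\leq\Delta}=\sup_g\frac{\E_\Pb[g]}{\sqrt{\E_\Qb[g^2]}},
\]
where $g$ ranges over polynomials of degree at most $\Delta$ in the inputs, with coefficients that are square-integrable functions of the labels. Bounded advantage is commonly taken as evidence that testing needs time exponential in $\Delta$, up to logarithmic factors in the exponent \cite{KWB22}. The next bound is essentially that of \cite{DPLB24}; we include a proof of this form in Appendix~\ref{app-lowdeg}.

\begin{proposition}\label{prop-lowdeg}
Let $r=1$, $k\geq3$ and $1\leq\Delta\leq\sqrt d$. If $n\leq\frac{4^{-k}}{ek}\,d^{k/2}/\Delta^{k/2-1}$ and $d$ is large, then $\mathsf{Adv}_{\leq\Delta}^2\leq2$.
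\end{proposition}

At the sample size of Theorem~\ref{thm-informal}, polynomials of degree $c\ell$ therefore have bounded advantage, while our algorithm succeeds in time $e^{O(\ell\log d)}$. Under the low-degree heuristic, the trade-off is optimal up to logarithmic factors in the exponent of the running time.

\subsection{Notation and paper organization}

We write $\|\cdot\|$ for the Euclidean or Frobenius norm, $\|\cdot\|_\op$ for the operator norm and $\|\cdot\|_1$ for the trace norm. The symmetric tensors of order $j$ over a subspace $W$ form $\Sym^j(W)$. For a tensor $T$, we write $T(w_1,\dots,w_i)$ for its contraction with $w_1,\dots,w_i$ in the first $i$ modes. We set $(n)_i=n(n-1)\cdots(n-i+1)$. Constants $C,c>0$ may change from line to line and never depend on $d$, $n$ or $\ell$. We take $d$ large and assume throughout that
\begin{equation}\label{eq-ell}
2k\leq\ell\leq d^{1/3}/\log d.
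\end{equation}
Smaller values of $\ell$ are covered by the case $\ell=2k$. Put $n_j=\ell(d/\ell)^{j/2}$, so that $d=n_2\leq n_3\leq\dots\leq n_k=d^{k/2}/\ell^{k/2-1}$.

Section~\ref{sec-main} defines the statistic and states the results. Section~\ref{sec-analysis} contains the statistical analysis, and Section~\ref{sec-color} the color-coding estimator. Auxiliary proofs are in the appendices.

\section{Main results and discussions}\label{sec-main}

\subsection{The necklace statistic and theoretical guarantees}

We first isolate the properties of a sample that the algorithm uses.

\begin{DEF}
A random tensor $X\in(\R^d)^{\otimes j}$ with mean $\mu$ is \emph{admissible} if
\begin{enumerate}
\item[(1)] $\mu\in\Sym^j(W)$ for a subspace $W$ of dimension at most $r$, and $\|\mu\|\leq1$;
\item[(2)] $\E\langle X-\mu,B\rangle^2\leq\|B\|^2$ for every tensor $B$.
\end{enumerate}
\end{DEF}

Fix an order $2\leq j\leq k$. Let $m=\lfloor j/2\rfloor$ and $D=d^{j-2m}\in\{1,d\}$. We view an order-$j$ tensor $T$ as a family $T_1,\dots,T_D$ of $d^m\times d^m$ matrices.

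Call the factors of $(\R^d)^{\otimes\ell}$ \emph{legs}. A $d^m\times d^m$ matrix $B$ can act on any ordered tuple of $m$ distinct legs, with the identity on the other legs. Let $A(B)$ be the average of these operators over all such tuples. Then $A(B)^\top=A(B^\top)$ and $\|A(B)\|_\op\leq\|B\|$.

\begin{DEF}
Let $J=2\lceil10\ell\log d\rceil$. For tensors $T,T'$ of order $j$, define
\begin{align*}
\mathcal A(T,T')&=\frac12\sum_{a=1}^D\Big(A(T_a)^\top A(T'_a)+A(T'_a)^\top A(T_a)\Big),\\
f(T,T')&=\operatorname{Tr}_{2,\dots,\ell}\big[\mathcal A(T,T')^J\big]\in\R^{d\times d},
\end{align*}
where $\operatorname{Tr}_{2,\dots,\ell}$ is the partial trace over all legs except the first.
\end{DEF}

The map $f$ is a homogeneous polynomial of degree $K=2J$, and it can be evaluated in time $d^{O(\ell)}$. Since $J$ is even, its values are positive semidefinite. Expanding the power writes $f$ as a weighted sum over necklaces of $J$ blocks. Each block holds two hyperedges, and consecutive blocks are joined by $\ell$ legs.

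The first proposition shows that $f$ detects a direction of the signal under Gaussian noise.

\begin{proposition}\label{prop-gaussian}
For every $\gamma>0$ there are $\varepsilon,\beta\in(0,1)$, depending only on $j,r,\gamma$, with the following property. Let $\mu\in\Sym^j(W)$ with $\dim W\leq r$ and $\gamma\leq\|\mu\|\leq1$. Let $G,G'$ have independent standard normal entries, and set
\[
s^2=\varepsilon/n_j,\qquad R=f(\mu+sG,\mu+sG'),\qquad\bar\tau=\E[\tr R].
\]
Then $\bar\tau>0$ and $\E\|R\|^2\leq2\bar\tau^2$. Moreover, there is a unit vector $e$ such that
\[
e^\top\E[R]\,e\geq\beta\bar\tau\qquad\text{and}\qquad\|\mu(w)\|^2\geq\beta\langle w,e\rangle^2\quad\text{for all }w\in\R^d.
\]
\end{proposition}

The second proposition transfers Gaussian estimates of this kind to arbitrary samples. It holds for every homogeneous polynomial.

\begin{proposition}\label{prop-transfer}
Let $f$ be a homogeneous polynomial map of degree $K$ between Euclidean spaces. Let $Z_1,\dots,Z_n$ be i.i.d.\ with mean $\nu$ and covariance at most the identity. Let $s>0$ and $0<t\leq1$, and suppose that $n$ is a multiple of $K$ with $n\geq\max\{2K,2/(ts^2)\}$. Algorithm~\ref{alg-color} evaluates $f$ at most $2^K\lceil(2e)^K/t\rceil$ times, and its output $\widehat R$ satisfies
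\[
\E\big\|\widehat R-\E f(\nu+sG)\big\|^2\leq2t\,\E\|f(\nu+sG)\|^2,
\]
where $G$ is a standard Gaussian vector.
\end{proposition}

We combine the two propositions in the following procedure. Its parameters are a signal level $\gamma$ and a failure probability $\delta$.

\begin{algorithm}[H]
\caption{Candidate contractions of an admissible tensor}\label{alg-list}
\begin{algorithmic}[1]
\STATE \textbf{Input:} independent copies of an admissible tensor $X$ of order $j$, and $\gamma,\delta\in(0,1)$.
\STATE If $j=1$, return the list containing the empty tuple.
\STATE Take $s,\beta$ from Proposition~\ref{prop-gaussian}. Set $t=\delta\beta^2/128$ and $q=\lceil64/\beta^2\rceil$.
\STATE Form $K\lceil2/(Kts^2)\rceil$ disjoint pairs of samples. Apply Algorithm~\ref{alg-color} to these pairs and the necklace polynomial $f$, obtaining $\widehat R$.
\STATE Take orthonormal eigenvectors $w$ of $\widehat R$ for the $q$ eigenvalues of largest absolute value.
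\STATE For each such $w$, recurse on fresh copies of $X(w)$, with parameters $\beta/(2\sqrt q)$ and $\delta/2$. Prepend $w$ to every tuple returned.
\STATE \textbf{Output:} all resulting tuples $(w_1,\dots,w_{j-1})$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm-list}
Let $1\leq j\leq k$. There are $C,c>0$, depending only on $k,r,\gamma,\delta$, such that Algorithm~\ref{alg-list} uses at most $Cn_k$ samples, runs in time $d^{O(\ell)}$, and outputs at most $C$ tuples of unit vectors. If $\|\mu\|\geq\gamma$, then with probability at least $1-\delta$ some output tuple satisfies
\[
\|\mu(w_1,\dots,w_{j-1})\|\geq c.
\]
\end{thm}

Every vector $\mu(w_1,\dots,w_{j-1})$ lies in $W$, and can be estimated accurately by a sample average. So Theorem~\ref{thm-list} finds a direction of $W$ under a second-moment assumption alone. The entries of $X$ may be dependent and heavy-tailed.

\subsection{The recovery algorithm and theoretical guarantees}

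To produce admissible tensors from \eqref{eq-model}, we need finitely many test functions. They are supplied by a compactness argument, given in Appendix~\ref{app-dictionary}.

\begin{lemma}\label{lem-dictionary}
Let $\mathsf P$ have generative leap $k$. There are $\gamma_0\in(0,1)$ and finite sets $\Phi_0,\dots,\Phi_{r-1}$ with the following properties. Each $\varphi\in\Phi_i$ is a function $\varphi(y,u)\in[-1,1]$ that is $1$-Lipschitz in $u\in\R^i$. For every $V\in\R^{r\times i}$ with orthonormal columns and range $S$, there are $\varphi\in\Phi_i$ and $1\leq j\leq k$ such that
\[
\big\|\E\big[\varphi(y,V^\top z)\,P_{S^\perp}^{\otimes j}H_j(z)\big]\big\|\geq\gamma_0.
\]
\end{lemma}

\begin{algorithm}[H]
\caption{Recovery in a multi-index model}\label{alg-recovery}
\begin{algorithmic}[1]
\STATE \textbf{Input:} $n$ samples from \eqref{eq-model}, and $\delta\in(0,1)$. Start with $\widehat U$ having no columns.
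\FOR{$i=0,\dots,r-1$}
\STATE Put $\widehat P=I-\widehat U\widehat U^\top$. For $\varphi\in\Phi_i$ and $1\leq j\leq k$, define $X^{\varphi,j}=\varphi(y,\widehat U^\top x)\,\widehat P^{\otimes j}H_j(x)$.
\STATE Run Algorithm~\ref{alg-list} on fresh copies of each $X^{\varphi,j}$, with parameters $\gamma_0/2$ and $\delta/(2r)$.
\STATE For every tuple returned, average the vector $X^{\varphi,j}(w_1,\dots,w_{j-1})$ over a further batch of $\lfloor n/(2r)\rfloor$ fresh samples.
\STATE Normalize the longest of these averages and append it to $\widehat U$.
\ENDFOR
\STATE \textbf{Output:} $\widehat U$.
\end{algorithmic}
\end{algorithm}

\begin{thm}\label{thm-main}
Let $\mathsf P$ have generative leap $k\geq3$, and let $\delta\in(0,1)$. There is $C=C(\mathsf P,\delta)$ such that the following holds for large $d$, every $\ell$ satisfying \eqref{eq-ell} and every $U$. If
\[
n\geq C\,d^{k/2}/\ell^{k/2-1},
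\]
then Algorithm~\ref{alg-recovery} runs in time $n\,d^{O(\ell)}$ and, with probability at least $1-\delta$, achieves recovery with error $C\sqrt{d/n}$.
\end{thm}

Since $n_k\geq d^{4/3}$, the error is $O(d^{-1/6})$. Two choices of $\ell$ give the following consequences.

\begin{cor}
Fix $\mathsf P$ with generative leap $k\geq3$, and fix $\delta>0$. Recovery with error $o(1)$ and failure probability at most $\delta$ is possible
\begin{enumerate}
\item[(1)] from $\epsilon d^{k/2}$ samples in time $d^{O(\epsilon^{-2/(k-2)})}$, for every fixed $0<\epsilon<1$;
\item[(2)] from $d^{k/2-a}$ samples in time $\exp\big(O(d^{2a/(k-2)}\log d)\big)$, for every fixed $0<a<(k-2)/6$.
\end{enumerate}
\end{cor}

\begin{remark}
The link enters the algorithm only through $r$, $k$, $\gamma_0$ and the sets $\Phi_i$. Larger finite sets and a smaller $\gamma_0$ work equally well. The upper limit on $\ell$ comes from the variance estimate \eqref{eq-poincare}. We expect the trade-off to continue up to $\ell\asymp d$, but we do not prove this.
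\end{remark}

\section{Statistical analysis of the necklace statistic}\label{sec-analysis}

\subsection{Proof of Proposition~\ref{prop-gaussian}}

We use the following moment bounds, proved in Appendix~\ref{app-moments}.

\begin{lemma}\label{lem-moments}
Let $p=\lfloor d/2\rfloor$. There is $C=C(j)$ such that
\[
\Big(\E\|A(G_a)\|_\op^{2p}\Big)^{1/(2p)}\leq C\sqrt{\ell(d/\ell)^m},\qquad
\Big(\E\Big\|\sum_{a=1}^DA(G_a)^\top A(G'_a)\Big\|_\op^{2p}\Big)^{1/(2p)}\leq Cn_j.
\]
\end{lemma}

Write $T=\mu+sG$ and $T'=\mu+sG'$, and set
\[
M=\mathcal A(T,T'),\qquad M_0=\mathcal A(\mu,\mu),\qquad N=M-M_0,\qquad\tau=\tr M^J=\tr R.
\]

\paragraph{The signal.}
The operator $M_0=\sum_aA(\mu_a)^\top A(\mu_a)$ is positive semidefinite. Its norm $\lambda$ is at most $\sum_a\|\mu_a\|^2\leq1$. For a unit vector $v$,
\[
\lambda\geq\sum_a\big\langle v^{\otimes\ell},A(\mu_a)v^{\otimes\ell}\big\rangle^2
=\sum_a\langle\mu_a,v^{\otimes2m}\rangle^2\geq\langle\mu,v^{\otimes j}\rangle^2.
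\]
The quantity $\max_v|\langle\mu,v^{\otimes j}\rangle|$ defines a norm on $\Sym^j(W)$, and $\dim W\leq r$. By equivalence of norms, $\lambda\geq\lambda_0$ for some $\lambda_0=\lambda_0(j,r,\gamma)>0$.

\paragraph{The noise.}
We have $N=s\mathcal A(G,\mu)+s\mathcal A(\mu,G')+s^2\mathcal A(G,G')$. An orthogonal change of basis in the index $a$ preserves $\mathcal A$ and the law of $(G,G')$. We may therefore assume that at most $r$ slices $\mu_a$ are nonzero. Since $\ell(d/\ell)^m\leq n_j$, Lemma~\ref{lem-moments} gives
\[
\big(\E\|N\|_\op^{2p}\big)^{1/(2p)}\leq C(r\sqrt\varepsilon+\varepsilon).
\]
Choose $\varepsilon$ so that the right side is at most $\lambda_0/30$. Let $\mathcal G$ be the event that
\[
\|N\|_\op\leq\lambda/10\qquad\text{and}\qquad
\|A(G_a)\|_\op^2,\ \|A(G'_a)\|_\op^2\leq C\ell(d/\ell)^m\quad\text{for all }a.
\]
For large enough $C$, Markov's inequality gives $\Pb(\mathcal G^c)\leq(2d+1)3^{-2p}\leq e^{-d/2}$.

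On $\mathcal G$, the top eigenvalue of $M$ is at least $0.9\lambda$, and all its eigenvalues are at least $-0.1\lambda$. Hence
\begin{equation}\label{eq-tau-lower}
\tau\geq(0.9\lambda)^J\ \text{ on }\mathcal G,\qquad\text{and}\qquad\bar\tau\geq e^{-O(J)}.
\end{equation}

\paragraph{The second moment.}
Regard $\tau$ as a function of $(T,T')$. Its derivative in a direction $(B,0)$ is $J\tr(M^{J-1}\mathcal A(B,T'))$. By Cauchy--Schwarz,
\[
\|\mathcal A(B,T')\|_\op\leq\|B\|\Big(\sum_a\|A(T'_a)\|_\op^2\Big)^{1/2}.
\]
The same holds with the two arguments exchanged. Therefore
\begin{equation}\label{eq-gradient}
\|\nabla\tau\|^2\leq J^2\|M^{J-1}\|_1^2\,\Lambda,\qquad
\Lambda=\sum_a\big(\|A(T_a)\|_\op^2+\|A(T'_a)\|_\op^2\big).
\end{equation}

In particular, both $\tau^2$ and $\|\nabla\tau\|^2$ are at most
\[
d^{O(\ell)}(1+\|N\|_\op)^{2J}(1+\|G\|^2+\|G'\|^2).
\]
Since $8J\leq2p$, this variable has $L^2$ norm $e^{O(J)}$. Using $J=o(d)$ and \eqref{eq-tau-lower}, we obtain
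\begin{equation}\label{eq-bad}
\E\big[(\tau^2+\|\nabla\tau\|^2)\mathbf 1_{\mathcal G^c}\big]\leq e^{O(J)-d/4}=o(\bar\tau^2).
\end{equation}

On $\mathcal G$, H\"older's inequality and \eqref{eq-tau-lower} give $\|M^{J-1}\|_1\leq d^{\ell/J}\tau^{1-1/J}\leq2\tau/\lambda$. Also on $\mathcal G$,
\[
s^2\Lambda\leq4s^2+Cs^4D\ell(d/\ell)^m\leq C\ell/d.
\]
Here we used $s^2\leq1/n_j\leq1/d$, and that $D\ell(d/\ell)^m/n_j^2$ equals $1/n_j$ for even $j$ and $(\ell/d)^m$ for odd $j$. The Gaussian Poincar\'e inequality, with \eqref{eq-gradient} and \eqref{eq-bad}, now yields
\begin{equation}\label{eq-poincare}
\Var\tau\leq s^2\,\E\|\nabla\tau\|^2\leq\frac{CJ^2\ell}{d}\,\E\tau^2+o(\bar\tau^2).
\end{equation}
By \eqref{eq-ell}, $J^2\ell/d=O(1/\log d)$. So $\E\tau^2\leq2\bar\tau^2$. As $R$ is positive semidefinite, $\|R\|\leq\tau$, which proves the first claim.

\paragraph{The direction $e$.}
On $\mathcal G$, the eigenvalues of $M$ that are at most $0.7\lambda$ have absolute value at most $0.7\lambda$. Their contribution to $\tau$ is at most $d^\ell(7/9)^J\tau=o(\tau)$. It follows that on $\mathcal G$,
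\[
\tr(M^JM_0)\geq\tr M^{J+1}-0.1\lambda\tau\geq\lambda\tau/2.
\]
Off $\mathcal G$ the left side is nonnegative, and $\E[\tau\mathbf 1_{\mathcal G^c}]=o(\bar\tau)$ by \eqref{eq-bad}. Hence
\begin{equation}\label{eq-energy}
\E\tr(M^JM_0)\geq\lambda_0\bar\tau/3.
\end{equation}

Flatten $\mu$ along one mode and take its singular value decomposition $\mu=\sum_{i\leq r}\sigma_i\,e_i\otimes\nu_i$. Here $\sigma_i\leq1$, and the vectors $e_i$ and the tensors $\nu_i$ are orthonormal. By symmetry the choice of mode is irrelevant. Put $\Sigma=\sum_i\sigma_i^2e_ie_i^\top$. For $\psi\in(\R^d)^{\otimes m}$, the triangle inequality and Cauchy--Schwarz give
\[
\sum_a\|\mu_a\psi\|^2\leq\Big(\sum_i\sigma_i\|\psi(e_i)\|\Big)^2\leq r\,\big\langle\psi,(\Sigma\otimes I^{\otimes(m-1)})\psi\big\rangle.
\]
Convexity of the squared norm gives $A(B)^\top A(B)\preceq A(B^\top B)$. Consequently
\[
M_0\preceq r\,A(\Sigma\otimes I^{\otimes(m-1)}).
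\]
Since $M$ commutes with permutations of the legs, $\tr(M^JM_0)\leq r\tr(R\Sigma)$. By \eqref{eq-energy}, some $i$ satisfies
\[
\sigma_i^2\,e_i^\top\E[R]\,e_i\geq\beta\bar\tau,\qquad\beta:=\lambda_0/(3r^2).
\]
Now $\sigma_i\leq1$ and $e_i^\top\E[R]e_i\leq\bar\tau$. So $e_i^\top\E[R]e_i\geq\beta\bar\tau$ and $\sigma_i^2\geq\beta$. Finally, $\|\mu(w)\|^2=w^\top\Sigma w\geq\sigma_i^2\langle w,e_i\rangle^2$. Thus $e=e_i$ has the required properties. \qed

\subsection{Proof of Theorem~\ref{thm-list}}

We use induction on $j$. The case $j=1$ is immediate, so let $j\geq2$.

A pair of independent copies of $X$ has mean $(\mu,\mu)$ and covariance at most the identity. Step 4 uses $O(n_j)$ such pairs, and at least $2K$ of them. Since $K=O(\ell\log d)$, it takes time $2^{O(K)}d^{O(\ell)}=d^{O(\ell)}$. For each unit vector $w$, the tensor $X(w)$ is admissible. The bounds on samples, time and list size follow by induction.

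Suppose now that $\|\mu\|\geq\gamma$. Propositions~\ref{prop-gaussian} and~\ref{prop-transfer} give $\E\|\widehat R-\E R\|^2\leq4t\bar\tau^2$. By Markov's inequality, with probability at least $1-\delta/2$,
\[
\|\widehat R-\E R\|\leq\beta\bar\tau/4.
\]
On this event, $\|\widehat R\|\leq2\bar\tau$ and $e^\top\widehat Re\geq3\beta\bar\tau/4$. The matrix $\widehat R$ is symmetric, being a linear combination of values of $f$. Each eigenvalue not selected in Step 5 has absolute value at most $2\bar\tau/\sqrt q\leq\beta\bar\tau/4$. The selected eigenvectors therefore satisfy
\[
2\bar\tau\sum_w\langle w,e\rangle^2\geq\beta\bar\tau/2.
\]
One of them has $\langle w,e\rangle^2\geq\beta/(4q)$, and hence $\|\mu(w)\|\geq\beta/(2\sqrt q)$. The induction hypothesis, applied to the fresh copies of $X(w)$, completes the proof. \qed

\subsection{Proof of Theorem~\ref{thm-main}}

Step 4 of Algorithm~\ref{alg-recovery} uses $O(n_k)$ samples in total. This is at most $n/2$ when $C$ is large, so enough samples are available. The running time follows from Theorem~\ref{thm-list}.

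We show by induction that after $i$ rounds, with probability at least $1-i\delta/r$, the matrix $\widehat U$ has orthonormal columns and
\begin{equation}\label{eq-invariant}
\|\widehat U-UV\|_\op\leq\eta_i:=C_i\sqrt{d/n}
\end{equation}
for some $V\in\R^{r\times i}$ with orthonormal columns. The case $i=0$ is trivial. The case $i=r$ proves the theorem, since then $\|\widehat U\widehat U^\top-UU^\top\|_\op\leq2\eta_r$.

Condition on the first $i<r$ rounds and assume \eqref{eq-invariant}. Let $S=\range V$ and $\mu^{\varphi,j}=\E X^{\varphi,j}$.

\paragraph{Admissibility.}
As $|\varphi|\leq1$, \eqref{eq-hermite} gives $\E\langle X^{\varphi,j},B\rangle^2\leq\|B\|^2$ and $\|\mu^{\varphi,j}\|\leq1$. The conditional mean of $\varphi(y,\widehat U^\top x)$ given $x$ depends only on the projection of $x$ onto $\range U+\range\widehat U$. By \eqref{eq-hermite}, $\mu^{\varphi,j}\in\Sym^j(\widehat P\range U)$. So each $X^{\varphi,j}$ is admissible.

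\paragraph{Comparison with exact conditioning.}
Let $P_0=I-UVV^\top U^\top$ and define
\[
\mu_0^{\varphi,j}=\E\big[\varphi(y,V^\top z)P_0^{\otimes j}H_j(x)\big]
=U^{\otimes j}\,\E\big[\varphi(y,V^\top z)P_{S^\perp}^{\otimes j}H_j(z)\big].
\]
This tensor lies in $\Sym^j(US^\perp)$. By \eqref{eq-hermite} and the Lipschitz property of $\varphi$,
\begin{equation}\label{eq-compare}
\|\mu^{\varphi,j}-\mu_0^{\varphi,j}\|\leq j\|\widehat P-P_0\|_\op+\big(\E\|(\widehat U-UV)^\top x\|^2\big)^{1/2}\leq(2k+\sqrt r)\eta_i.
\end{equation}
Since $\eta_i=o(1)$, Lemma~\ref{lem-dictionary} provides a pair $(\varphi,j)$ with $\|\mu^{\varphi,j}\|\geq\gamma_0/2$. By Theorem~\ref{thm-list}, with probability at least $1-\delta/(2r)$, one of its tuples has $\|\mu^{\varphi,j}(w_1,\dots,w_{j-1})\|\geq c$.

\paragraph{The new column.}
Step 5 forms boundedly many averages. Each averages $\lfloor n/(2r)\rfloor$ independent vectors in $\R^d$ with covariance at most the identity. With probability at least $1-\delta/(2r)$, all of them are within $C\sqrt{d/n}$ of their means.

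The longest average $\widehat v$ then has norm at least $c/2$. By \eqref{eq-compare}, it is within $C(\eta_i+\sqrt{d/n})$ of $Uv$ for some $v\in S^\perp$. It also lies in the range of $\widehat P$, so it is orthogonal to the columns of $\widehat U$. Appending $\widehat v/\|\widehat v\|$ to $\widehat U$ and $v/\|v\|$ to $V$ gives \eqref{eq-invariant} for $i+1$. \qed

\section{Approximating the statistic by color coding on samples}\label{sec-color}

This section proves Proposition~\ref{prop-transfer}.

\subsection{The estimator}

Let $g$ be a polynomial of degree at most $K$. Its \emph{polar form} $g^\circ$ is the unique symmetric function of $K$ arguments that is affine in each argument and satisfies $g^\circ(u,\dots,u)=g(u)$. We have
\begin{equation}\label{eq-polar}
g^\circ(\nu+\xi_1,\dots,\nu+\xi_K)=\sum_{i=0}^K\frac1{(K)_i}\sum_{S\subset[K],\,|S|=i}\nabla^ig(\nu)[\xi_S],
\end{equation}
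where $\nabla^ig(\nu)[\xi_S]$ is the $i$-th derivative applied to the vectors $(\xi_b)_{b\in S}$. Indeed, the right side is symmetric and multi-affine, and on the diagonal it is Taylor's formula. For the homogeneous polynomial $f$, the polarization identity reads
\begin{equation}\label{eq-polarization}
f^\circ(u_1,\dots,u_K)=\frac1{2^KK!}\sum_{\sigma\in\{\pm1\}^K}\sigma_1\cdots\sigma_K\,f\Big(\sum_b\sigma_bu_b\Big).
\end{equation}

\begin{algorithm}[H]
\caption{Estimation of $\E f(\nu+sG)$}\label{alg-color}
\begin{algorithmic}[1]
\STATE \textbf{Input:} samples $Z_1,\dots,Z_n$, the polynomial $f$, and parameters $s,t$.
\FOR{$h=1,\dots,L$, where $L=\lceil(2e)^K/t\rceil$}
\STATE Color the samples uniformly at random with $K$ colors, using each color exactly $n/K$ times. Let $\bar Z_1,\dots,\bar Z_K$ be the averages of the color classes.
\STATE Draw a standard Gaussian $G$. Compute $Y_h=f^\circ(\bar Z_1+sG,\dots,\bar Z_K+sG)$ by \eqref{eq-polarization}.
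\ENDFOR
\STATE \textbf{Output:} $\widehat R=L^{-1}\sum_hY_h$.
\end{algorithmic}
\end{algorithm}

\subsection{Proof of Proposition~\ref{prop-transfer}}

For a polynomial $g$, write $\widetilde g(u)=\E g(u+sG)$. Parseval's identity for the Hermite expansion states that
\begin{equation}\label{eq-parseval}
\E\|g(\nu+sG)\|^2=\sum_{i\geq0}\frac{s^{2i}}{i!}\|\nabla^i\widetilde g(\nu)\|^2.
\end{equation}
Set $a_i=\|\nabla^i\widetilde f(\nu)\|^2/i!$ and $Q=\E\|f(\nu+sG)\|^2=\sum_{i\leq K}s^{2i}a_i$.

We use two facts about independent centered vectors $\xi_1,\xi_2,\dots$ with covariance at most $\rho I$, and deterministic multilinear maps $B,B'$. First, $B[\xi_S]$ and $B'[\xi_{S'}]$ are orthogonal in $L^2$ when $S\neq S'$. Second, $\E\|B[\xi_S]\|^2\leq\rho^{|S|}\|B\|^2$, because the second-moment matrix of $\bigotimes_{b\in S}\xi_b$ is at most $\rho^{|S|}I$.

\paragraph{The average over all colorings.}
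Given the samples, the variables $Y_h$ are i.i.d.\ Let $\mathsf U$ be their conditional mean.

The function $(u_b)_b\mapsto f^\circ(u_1+sG,\dots,u_K+sG)$ is the polar form of $f(\cdot+sG)$. Its expectation over $G$ is therefore $\widetilde f^\circ$. By multi-affinity and symmetry, $\mathsf U$ is the average of $\widetilde f^\circ$ over all $K$-tuples of distinct samples. With $\xi_b=Z_b-\nu$, formula \eqref{eq-polar} gives
\[
\mathsf U=\sum_{i=0}^K\frac1{(n)_i}\sum_{S\subset[n],\,|S|=i}\nabla^i\widetilde f(\nu)[\xi_S].
\]
The term $i=0$ is $\widetilde f(\nu)$. Since $(n)_i\geq(n/2)^i$ and $2/n\leq ts^2$,
\begin{equation}\label{eq-ustat}
\E\|\mathsf U-\widetilde f(\nu)\|^2\leq\sum_{i=1}^K\frac{a_i}{(n)_i}\leq\sum_{i=1}^Kt^is^{2i}a_i\leq tQ.
\end{equation}

\paragraph{A single coloring.}
Fix the coloring and $G$. The vectors $\bar Z_b-\nu$ are independent and centered, with covariance at most $(K/n)I$. Apply \eqref{eq-polar} to $f(\cdot+sG)$, and use $K^i/(K)_i\leq K^K/K!\leq e^K$. This gives
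\[
\E\big[\|Y_1\|^2\mid G\big]\leq\sum_{i=0}^K\binom Ki\frac{(K/n)^i}{(K)_i^2}\|\nabla^if(\nu+sG)\|^2
\leq e^K\sum_{i=0}^K\frac{\|\nabla^if(\nu+sG)\|^2}{i!\,n^i}.
\]
Now average over $G$, applying \eqref{eq-parseval} to each $\nabla^if$. The binomial theorem and $1/n\leq s^2$ give
\begin{equation}\label{eq-single}
\E\|Y_1\|^2\leq e^K\sum_{i=0}^K\Big(s^2+\frac1n\Big)^ia_i\leq(2e)^KQ.
\end{equation}

Finally, $\widehat R-\mathsf U$ has conditional mean zero given the samples. By \eqref{eq-ustat} and \eqref{eq-single},
\[
\E\|\widehat R-\widetilde f(\nu)\|^2\leq\E\|\mathsf U-\widetilde f(\nu)\|^2+L^{-1}\E\|Y_1\|^2\leq2tQ.\tag*{\qed}
\]

\appendix

\section{Proof of Lemma~\ref{lem-moments}}\label{app-moments}

Put $\kappa=1+2d/\ell\leq3d/\ell$. Note that $d^{\ell/(2p)}\leq2$ for large $d$.

\subsection{The first bound}

We expand $\E\tr\big[(A(G_a)^\top A(G_a))^p\big]$, calling its $2p$ factors \emph{letters}. Each letter is an average over an ordered tuple of $m$ distinct legs, and we treat these tuples as independent and uniformly random.

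Given the tuples, draw one closed wire for each leg, and cut it at every letter that acts on it. Each letter has $m$ input ports and $m$ output ports, corresponding to the $2m$ indices of $G_a$. Wick's formula sums over pairings of the letters, and glues corresponding ports of paired letters. The wire segments then form loops, each carrying one free index in $[d]$. So the trace moment equals
\[
\sum_{\text{pairings}}\E_{\text{tuples}}\big[d^{\#\text{loops}}\big].
\]

Scan the letters in the order in which they act. Call the earlier letter of a pair an \emph{opener} and the later one a \emph{closer}. Fix which letters are openers; there are at most $2^{2p}$ choices. At each stage, the part already scanned consists of loops and paths. The ends of the paths are the $\ell$ initial ends of the wires, their $\ell$ current ends, and the ports of the openers that are not yet paired.

An opener creates no loop. At a closer, we first choose its partner among the unpaired openers, of which there are at most $d$. We then reveal its legs one at a time. Each revealed leg joins a current end to a specified port of the partner. This creates a loop only if the current end and the port are the two ends of one path. Whatever the past, that has probability at most $1/(\ell-m+1)\leq2/\ell$. So each of the $m$ legs multiplies the expected weight by at most $\kappa$. The output ports only extend paths to new current ends, and create no loop.

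Call an unpaired opener \emph{active} if a path joins one of its ports to a current end. At most $\ell$ openers are active. If the partner is not active, the first revealed leg cannot create a loop. Summing over partners, a closer therefore multiplies the expected weight by at most
\begin{equation}\label{eq-closer}
\ell\kappa^m+d\kappa^{m-1}\leq2\ell\kappa^m,
\end{equation}
uniformly over the past.

At the end of the scan, joining the current ends to the initial ends creates at most $\ell$ further loops. There are $p$ closers, so
\[
\E\|A(G_a)\|_\op^{2p}\leq2^{2p}d^\ell(2\ell\kappa^m)^p.
\]
This proves the first bound.

\subsection{The second bound}

Let $B=\sum_aA(G_a)^\top A(G'_a)$. The expansion of $\E\tr[(B^\top B)^p]$ has $4p$ letters, grouped into $2p$ consecutive blocks. A block contains one letter from $G$ and one from $G'$, and they share the summation index $a$. Letters can be paired only within the same tensor, and hence only across different blocks.

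Form a multigraph whose vertices are the blocks and whose edges are the pairs. It is a disjoint union of cycles. Paired letters have equal indices $a$, so each cycle contributes a factor $D$, in addition to the factor $d$ for each loop of wires.

Scan as before. There are $2p$ closers, and never more than $2p\leq d$ unpaired openers. A cycle of blocks is completed at the second letter of its last block, and both letters of that block are closers. Given the past, at most one choice of partner completes a cycle, namely the unpaired letter at the other end of the current path of blocks.

Thus the second letter of a block with two closers has a factor of at most
\[
2\ell\kappa^m+D\kappa^m\leq3(\ell\vee D)\kappa^m.
\]
Every other closer obeys \eqref{eq-closer}. At most $p$ blocks contain two closers, so
\[
\E\|B\|_\op^{2p}\leq2^{4p}d^\ell(2\ell\kappa^m)^p\big(3(\ell\vee D)\kappa^m\big)^p.
\]
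For both parities of $j$ we have $\ell(\ell\vee D)(d/\ell)^{2m}=n_j^2$. This proves the second bound. \qed

\section{Proof of Lemma~\ref{lem-dictionary}}\label{app-dictionary}

Fix $i<r$ and $V\in\R^{r\times i}$ with orthonormal columns and range $S$. Let $j=k(S)\leq k$. By Definition~\ref{def-leap}, the conditional expectation of $P_{S^\perp}^{\otimes j}H_j(z)$ given $(y,V^\top z)$ is nonzero.

Consider the functions $\mathbf 1_{\{y\in F\}}\psi(u)$, with $F$ measurable and $\psi$ bounded and Lipschitz. Their integrals determine a finite signed measure on the space of pairs $(y,u)$. So one of them, call it $\varphi$, satisfies
\[
\E\big[\varphi(y,V^\top z)\,(I-VV^\top)^{\otimes j}H_j(z)\big]\neq0.
\]
After rescaling, $|\varphi|\leq1$ and $\varphi$ is $1$-Lipschitz in $u$.

For fixed $\varphi$ and $j$, this expectation is continuous in $V$. Its norm is therefore bounded below on a neighborhood of $V$. The set of $r\times i$ matrices with orthonormal columns is compact, so finitely many of these neighborhoods cover it. Let $\Phi_i$ consist of the corresponding functions. Take $\gamma_0\in(0,1)$ below all the resulting lower bounds, over all $i<r$. \qed

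\section{Proof of Proposition~\ref{prop-lowdeg}}\label{app-lowdeg}

Let $\zeta_j(y)=\E[H_j(z)\mid y]$. Then $\zeta_0=1$, $\E\zeta_j^2\leq1$, and $\zeta_j=0$ for $1\leq j<k$. Under $\Pb$ the labels are independent of $\theta$, and $\E[H_j(x)\mid y,\theta]=\zeta_j(y)\theta^{\otimes j}$.

Expand $g$ in products of Hermite tensors of the $n$ inputs. These are orthogonal under $\Qb$, so Cauchy--Schwarz gives
\[
\mathsf{Adv}_{\leq\Delta}^2\leq\sum_{j_1+\dots+j_n\leq\Delta}\ \prod_{b=1}^n\E\zeta_{j_b}^2\cdot\E\langle\theta,\theta'\rangle^{j_1+\dots+j_n},
\]
where $\theta'$ is an independent copy of $\theta$. The right side increases with $n$. We may therefore take $n$ to be the largest integer allowed by the hypothesis, and then $n\geq\Delta$.

Consider the nonzero terms with $j_1+\dots+j_n=q\geq k$. At most $q/k$ of the $j_b$ are positive. Hence the number of such terms is at most
\[
2^q\sum_{i\leq q/k}\binom ni\leq2^q(ekn/q)^{q/k}.
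\]
Also $0\leq\E\langle\theta,\theta'\rangle^q\leq(q/d)^{q/2}$. For $q\leq\Delta$, these terms contribute at most
\[
\Big(2^k\,ek\,n\,q^{k/2-1}d^{-k/2}\Big)^{q/k}\leq2^{-q}.
\]
Adding the term $q=0$ gives $\mathsf{Adv}_{\leq\Delta}^2\leq1+\sum_{q\geq k}2^{-q}\leq2$. \qed

\begin{thebibliography}{DPLB24}

\bibitem[AYZ95]{AYZ95} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM}, 1995.

\bibitem[BGJ21]{BGJ21} G. Ben Arous, R. Gheissari and A. Jagannath. Online stochastic gradient descent on non-convex losses from high-dimensional inference. \emph{J. Mach. Learn. Res.}, 2021.

\bibitem[CWL+26]{CWL+26} S. Chen, B. Wu, M. Lu, Z. Yang and T. Wang. Can neural networks achieve optimal computational-statistical tradeoff? An analysis on single-index model. arXiv:2606.15219.

\bibitem[DHS20]{DHS20} J. Ding, S. B. Hopkins and D. Steurer. Estimating rank-one spikes from heavy-tailed noise via self-avoiding walks. \emph{NeurIPS}, 2020.

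\bibitem[DLB25]{DLB25} A. Damian, J. D. Lee and J. Bruna. The generative leap: sharp sample complexity for efficiently learning Gaussian multi-index models. Preprint, 2025.

\bibitem[DPLB24]{DPLB24} A. Damian, L. Pillaud-Vivien, J. D. Lee and J. Bruna. Computational-statistical gaps in Gaussian single-index models. \emph{COLT}, 2024.

\bibitem[Has20]{Has20} M. B. Hastings. Classical and quantum algorithms for tensor principal component analysis. \emph{Quantum}, 2020.

\bibitem[Hoe48]{Hoe48} W. Hoeffding. A class of statistics with asymptotically normal distribution. \emph{Ann. Math. Statist.}, 1948.

\bibitem[HS17]{HS17} S. B. Hopkins and D. Steurer. Efficient Bayesian estimation from few samples: community detection and related problems. \emph{FOCS}, 2017.

\bibitem[JKMS25]{JKMS25} N. Joshi, H. Koubbi, T. Misiakiewicz and N. Srebro. Learning single-index models via harmonic decomposition. Preprint, 2025.

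\bibitem[KV17]{KV17} W. Kong and G. Valiant. Spectrum estimation from samples. \emph{Ann. Statist.}, 2017.

\bibitem[KWB22]{KWB22} D. Kunisky, A. S. Wein and A. S. Bandeira. Notes on computational hardness of hypothesis testing: predictions using the low-degree likelihood ratio. In \emph{Mathematical Analysis, its Applications and Computation}, Springer, 2022.

\bibitem[KX26]{KX26} P. K. Kothari and J. Xu. Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices. \emph{SODA}, 2026. arXiv:2510.03061.

\bibitem[Li25]{Li25} Z. Li. A smooth computational transition in tensor PCA. arXiv:2509.09904.

\bibitem[LM26]{LM26} H. Latourelle-Vigeant and T. Misiakiewicz. Statistical-computational trade-offs in learning multi-index models via harmonic analysis. arXiv:2602.09959.

\bibitem[Mao26]{Mao26} S. Mao. Near optimal algorithms for noisy $k$-XOR under low-degree heuristic. arXiv:2604.10457.

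\bibitem[MM19]{MM19} M. Mondelli and A. Montanari. Fundamental limits of weak recovery with applications to phase retrieval. \emph{Found. Comput. Math.}, 2019.

\bibitem[Pra19]{Pra19} K. Pratt. Waring rank, parameterized and exact algorithms. \emph{FOCS}, 2019.

\bibitem[SH26]{SH26} A. Schmidhuber and M. B. Hastings. The Kikuchi hierarchy is sharp for $k$XOR. arXiv:2607.29672.

\bibitem[WAM19]{WAM19} A. S. Wein, A. El Alaoui and C. Moore. The Kikuchi hierarchy and tensor PCA. \emph{FOCS}, 2019.

\end{thebibliography}

\end{document}
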